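# The unitary representations of the deformed parastatistics algebra $U_q[osp(2n+1/2m)]$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the irreducible unitary representations of $m\ge1$ pairs of deformed parabosons and $n\ge1$ pairs of deformed parafermions, for every $q\ne\pm1$ on the unit circle. There are finitely many of them, and all are finite-dimensional. Apart from the oscillator of order one, a nontrivial Fock space of order $p$ has a positive metric exactly when $q=e^{\pm i\pi/\ell}$, with $\ell$ and $p$ positive integers and $\ell-p$ positive and odd. For these spaces we give an orthonormal basis, labelled by tableaux on a cylinder, and the matrix elements of all Chevalley generators.

## 1. Introduction

This paper determines the unitary dual of the quantum superalgebra $U_q\equiv U_q[osp(2n+1/2m)]$, $m,n\ge1$. The answer is given by Eqs. (10) and the Theorem in Sect. 5.

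Palev$^{1}$ showed that $U_q$ is generated by Cartan elements $L_i=q^{H_i}$ and deformed Green operators $a_i^\pm$, $i=1,\dots,N=m+n$. The first $m$ pairs are deformed parabosons and the last $n$ are deformed parafermions. He proposed these operators as a new quantum statistics, extending that of Green.$^{2}$ To describe particles they must act in a space with a positive metric, and satisfy
$$
(a_i^+)^\dagger=a_i^-,\qquad L_i^\dagger=L_i^{-1}.\tag{1}
$$
These conditions go with $|q|=1$. The question is which deformed statistics exist in this sense.

For $q=1$ much is known. Greenberg and Messiah$^{3}$ proved that positivity forces the order $p$ of a parafield to be an integer. The Fock spaces of all orders were constructed explicitly in Refs. 4 and 5. The unitarizable highest weight modules of the classical superalgebras were studied by Jakobsen.$^{6}$ For generic $q$, deformations of the oscillator modules occur in the Howe duality of Bae and Kwon.$^{7}$

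On the unit circle, Palev and Stoilova$^{8}$ treated a single paraboson at roots of unity. Palev and Van der Jeugt$^{9}$ constructed the order one representation for $m$ parabosons, and Doebner, Palev and Stoilova$^{10}$ did so for the mixed system. We know of no other unitary representation of the mixed system in the literature, apart from the one-dimensional ones.

Write $q=e^{i\pi/\ell}$ with real $\ell>1$. The case $\operatorname{Im}q<0$ follows by complex conjugation. The classification has two features with no counterpart at $q=1$.

*The first* is that $q$ is quantized together with $p$. A nontrivial Fock space exists only for integers $1\le p<\ell$, with $p=1$ or $\ell-p$ odd. If $\ell$ is not an integer and $N\ge(\ell+1)/2$, then the creation operators vanish in every irreducible unitary representation, whether of Fock type or not.

*The second* is that the Pauli principle extends to the parabosons. In the Fock space of order $p$ a parafermion mode holds at most $p$ particles, and a paraboson mode at most $\ell-p$.

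Several ideas below come from elsewhere. Condition (10b) is the one found by Gould and Zhang$^{11}$ for $gl(m/n)$ at $q=1$. The cylinder is familiar from Wenzl's unitary representations of Hecke algebras$^{12}$ and from quantum Schubert calculus.$^{13,14}$ Our matrix elements for $U_q[gl(m/n)]$ are of Gelfand–Zetlin type,$^{15}$ and we verify them by the residue method used for tame modules.$^{16}$ The use of the Jantzen filtration$^{17}$ to follow a signature is due to Vogan.$^{18}$

In Sect. 2 we derive necessary conditions for unitarity. In Sect. 3 we construct the Fock representations. In Sect. 4 we show that the necessary conditions are sufficient. The proof uses that both kinds of operators are present. We do not classify the cases $m=0$ and $n=0$.

We use the following notation:

- $\varepsilon_i=-1$ for $i\le m$, and $\varepsilon_i=+1$ for $m<i\le N+1$;
- $[x]=\dfrac{q^x-q^{-x}}{q-q^{-1}}$, $\quad S(x)=\sin\dfrac{\pi x}{2\ell}$, $\quad C(x)=\cos\dfrac{\pi x}{2\ell}$, so that $[x]=S(2x)/S(2)$;
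- $u_1,\dots,u_N$ is the standard basis of $\mathbf Z^N$;
- $\mu'$ is the partition conjugate to $\mu$.

Three elementary facts will be needed.

*Id(1):* $[a+1][b]-[a][b-1]=[a+b]$ and $[a+1]+[a-1]=[2][a]$.

*Id(2):* If $\prod_t\sin(x-b_t+d_t)/\sin(x-b_t)$ has only simple poles, then the sum of its residues over a period $\pi$ is $\sin\sum_t d_t$. (Compare the limits $x\to\pm i\infty$.)

*Id(3):* If $\ell$ and $y$ are integers and $\ell\nmid y$, then $[y\pm1]/[y]\ge0$ and $S(y\pm1)/S(y)\ge0$. These ratios can vanish only if $\ell\mid y\pm1$.

## 2. The unitarity conditions

The algebra $U_q$ has generators $e_k,f_k,L_i^{\pm1}$, subject to the Cartan–Kac and Serre relations (8)–(10) of Ref. 1. The Green operators are $a_N^-=\sqrt2\,e_N$, $a_N^+=-\sqrt2\,f_N$ and
$$
a_i^-=\varepsilon_{i+1}\bigl(e_ia_{i+1}^--q^{\varepsilon_{i+1}}a_{i+1}^-e_i\bigr),\qquad
a_i^+=-\bigl(a_{i+1}^+f_i-q^{-\varepsilon_{i+1}}f_ia_{i+1}^+\bigr).\tag{2}
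$$

**Definition.** *A unitary representation of $U_q$ is a module with a positive definite scalar product, spanned by common eigenvectors of the $L_i$, in which (1) holds.*

Put $F_k=-\varepsilon_{k+1}f_k$. By (2) and Eqs. (29) of Ref. 1, the first condition in (1) is equivalent to $e_k^\dagger=F_k$, given the second.

Write $L_i=q^{-p_i/2}$ and $p_{N+1}=0$. We call the real number $p_i$ the *order* of mode $i$ on a weight vector. For the moment it is defined modulo $4\ell$. The Cartan–Kac relations then take the following form. First,
$$
\text{adding a particle to mode } i \text{ changes } p_i \text{ by } -2\varepsilon_i.\tag{3}
$$
Here $F_k$, $k<N$, moves a particle from mode $k+1$ to mode $k$, and $F_N$ adds one to mode $N$. The $e_k$ do the opposite, and $a_i^\pm$ adds or removes a particle in mode $i$. Secondly,
$$
e_kF_j=F_je_k\quad(j\ne k),\qquad
e_kF_k-\varepsilon_k\varepsilon_{k+1}F_ke_k=\varepsilon_{k+1}\Bigl[\frac{p_k-p_{k+1}}2\Bigr].\tag{4}
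$$
We also have Eq. (23c) of Ref. 1, whose derivation divides only by $q-q^{-1}$:
$$
a_i^-a_i^+-\varepsilon_i\,a_i^+a_i^-=2\,[p_i/2].\tag{5}
$$

Let $\Lambda=(p_1,\dots,p_N)$ be real, and let $v$ be a vector with these orders which is killed by all $e_k$. Relations (3) and (4) define a real symmetric form on the formal span of the vectors $F_{k_1}\cdots F_{k_r}v$, with $(v,v)=1$ and $e_k^\dagger=F_k$. The quotient by the radical is the irreducible module $L(\Lambda)$. We call $\Lambda$ *unitary* if the form is positive semidefinite.

We write the weights of $L(\Lambda)$ as $\Lambda+\eta$, where $\eta=(\nu_1,\dots,\nu_N)$ lists the numbers of particles added to $v$. Then
$$
\nu_1+\dots+\nu_k\ge0,\qquad k=1,\dots,N,\tag{6}
$$
since this sum counts the factors $F_k$. The total number of factors is the *height* of $\eta$.

For indeterminate $q$ the Serre relations hold in every $L(\Lambda)$.$^{19}$ This amounts to identities between Laurent polynomials, so it remains true for each $q\ne\pm1$. A finite-dimensional unitary solution of (3) and (4) is a sum of modules $L(\Lambda)$. It is therefore a representation of $U_q$, and we never have to check the Serre relations.

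**Proposition 1.** *In a unitary representation the orders can be chosen so that*
$$
0\le p_j\le2\ell\quad(j\le m),\qquad 0\le p_m-p_i\le2\ell\quad(i>m).\tag{7}
$$
*With this choice (3) holds exactly. Every irreducible unitary representation is a finite-dimensional $L(\Lambda)$.*

*Proof.* 1. Define $E_{m+1}=e_m$ and $E_{i+1}=E_ie_i-qe_iE_i$ for $m<i<N$. We claim that
$$
E_iE_i^\dagger+E_i^\dagger E_i=[(p_m-p_i)/2].\tag{8}
$$
For $i=m+1$ this is (4). Assume it for $E=E_i$, and put
$$
G=\tfrac12(p_m-p_i),\qquad h=\tfrac12(p_i-p_{i+1}),\qquad X=e_iF_i,\qquad Y=F_ie_i.
$$
Then $X-Y=[h]$. The operator $E$ commutes with $F_i$ and lowers $h$ by 1, while $e_i$ lowers $G$ by 1. Expanding the left-hand side of (8) for $E_{i+1}$ gives
$$
E[h]E^\dagger-E^\dagger[h]E+[G+1]X+[G-1]Y-[2]\bigl([G]X-[h]E^\dagger E\bigr).
$$
The first two terms equal $[h+1]EE^\dagger-[h-1]E^\dagger E$. By Id(1) the whole expression equals $[h+1][G]-[G-1][h]=[G+h]$. This proves (8).

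2. The left-hand sides of (8), and of (5) for $i\le m$, are nonnegative. Hence (7) holds modulo $4\ell$, and we use it to fix the orders. Each generator changes the quantities in (7) by at most 2, whereas the forbidden intervals have length $2\ell>2$. So (3) holds exactly.

An irreducible representation thus has finitely many weights. It contains a vector killed by all $e_k$, and it is a finite-dimensional $L(\Lambda)$. ∎

From now on (7) is assumed. The next statement concerns a single mode (compare Ref. 8).

**Proposition 2.** *In a unitary representation let $w\ne0$ be a weight vector with $a_i^-w=0$ and $p_i=p$. Consider the string of nonzero vectors $(a_i^+)^jw$, $j\ge0$.*

*(i) Let $i>m$. Then $S(p)\ge0$. If $0\le p\le\ell-1$, then $p$ is an integer and the string has $p+1$ vectors.*

*(ii) Let $i\le m$ and $0<p<2\ell$. Then $p\le\ell-1$. Either $\ell-p$ is an odd integer and the string has $\ell-p+1$ vectors, or $\ell$ is an odd integer and $p<2$.*

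*Proof.* Write $\|(a_i^+)^{j+1}w\|^2=2b_j\|(a_i^+)^jw\|^2$. By (5), $b_j=\varepsilon_ib_{j-1}+[p/2-\varepsilon_ij]$ with $b_{-1}=0$.

1. For $i>m$ the solution is $b_j=S(j+1)S(p-j)/(S(1)S(2))$. From $b_0\ge0$ we get $S(p)\ge0$.

Let $0\le p\le\ell-1$, and let $j$ be the least integer $\ge p$. Then $j+1<2\ell$. So $b_0,\dots,b_{j-1}>0$, and $b_j<0$ unless $p=j$.

2. For $i\le m$ the solution is
$$
S(2)C(1)\,b_j=\begin{cases}S(p+j)\,C(j+1),& j\text{ even},\\ S(j+1)\,C(p+j),& j\text{ odd}.\end{cases}\tag{9}
$$
Here $b_0>0$, and $b_1\ge0$ gives $p\le\ell-1$.

Let $j$ be the first index for which the argument of the cosine in (9) is at least $\ell$. This argument is less than $\ell+2<3\ell$. The argument of each sine exceeds that of the preceding cosine by 1, so the sines are positive up to index $j$. Hence $b_0,\dots,b_{j-1}>0$ and $b_j\le0$.

It follows that $b_j=0$, so the argument equals $\ell$. For odd $j$ this says $\ell-p=j$. For even $j$ it says $\ell=j+1$, and then $p+j-1<\ell$ gives $p<2$. ∎

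We now state the conditions of the classification. For $\Lambda=(p_1,\dots,p_N)$ let $r$ be the number of indices $i>m$ with $p_i<p_m$. The conditions are
$$
p_N\in\mathbf Z_{\ge0},\qquad \varepsilon_k(p_k-p_{k+1})\in2\mathbf Z_{\ge0}\quad(k\ne m,\ k<N);\tag{10a}
$$
$$
p_1>p_{m+1}+2(m-1),\quad\text{or}\quad p_1=p_{m-d}=p_{m+1}+2d\ \text{ for some integer } 0\le d<m;\tag{10b}
$$
$$
\ell-p_m-2r\ \text{ is a positive odd integer}.\tag{10c}
$$
We call $\Lambda$ *long* in the first case of (10b), and then put $d=m$. In the second case we call it *short*.

**Proposition 3.** *Let $\Lambda$ be unitary. Then one of the following holds.*

*(i) All $p_i\in2\ell\mathbf Z$, and $L(\Lambda)$ is one-dimensional.*

*(ii) $\Lambda=(1,\dots,1)$, and $\ell$ is an odd integer.*

*(iii) $\Lambda$ satisfies (10), and mode $m+1$ has order $p_{m+1}+2d$ on some weight vector of $L(\Lambda)$.*

*Proof.* Let $V$ be the subspace generated from $v$ by $F_1,\dots,F_{N-1}$, and let $\Pi$ be its set of weights. The total number of particles is minimal on $V$, so every $a_i^-$ kills $V$. Proposition 2 therefore applies to each mode at each weight in $\Pi$.

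1. By Proposition 2 and (7), the paraboson orders on $V$ lie in $[0,\ell-1]\cup\{2\ell\}$. The parafermion orders lie in $[0,2\ell]\cup\{-2\ell\}$.

Suppose one of the two isolated values occurs in mode $i$. It is at distance more than 2 from the other allowed values, so this order is constant on $V$. The generators $e_k,F_k$, $k<N$, which involve mode $i$ then vanish on $V$. By (4) the orders of the neighbouring modes lie in $2\ell\mathbf Z$, so they are constant too. Continuing, we obtain $p_k\in2\ell\mathbf Z$ and $F_kv=0$ for all $k\le N$. This is case (i).

Otherwise (7) shows that all orders on $V$ lie in $[0,\ell-1]$. The parafermion orders are then integers.

2. Let $k\ne m$, $k<N$. The space $V$ is an orthogonal sum of $F_k$-strings, each starting at a vector $w$ killed by $e_k$. Let $h$ be the value of $\varepsilon_k(p_k-p_{k+1})/2$ on $w$. Then
$$
\|F_k^jw\|^2=[j][h-j+1]\,\|F_k^{j-1}w\|^2.
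$$
If the string has $j$ vectors, step 1 gives $j\le(\ell+1)/2<\ell$ and $|h-j+1|<\ell$. Hence $h=j-1$. This proves (10a). It also shows that $\Pi$ is invariant under permutations of the paraboson modes, and under permutations of the parafermion modes.

3. Use this invariance together with (7) and with (4) for $k=m$. For every weight in $\Pi$, every paraboson mode $j$ and every parafermion mode $i$ we get:

(A) The order of mode $j$ is at least that of mode $i$.

(B) If it is strictly greater, one can move a particle between $i$ and $j$, in at least one direction, and stay in $\Pi$.

4. Let $\Lambda_d$ be obtained from $\Lambda$ by moving one particle from mode $m+1$ to each of the modes $m,m-1,\dots,m-d+1$. In $\Lambda_d$ mode $m+1$ has order $p_{m+1}+2d$.

Suppose $\Lambda_d\in\Pi$, $d<m$ and $p_{m-d}>p_{m+1}+2d$. Apply (B) to the modes $m-d$ and $m+1$. A move out of mode $m-d$ would violate (6), so $\Lambda_{d+1}\in\Pi$.

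If this process reaches $d=m$, then $\Lambda$ is long. If it stops at $d<m$, then (10a) and (A) give
$$
p_1\le p_{m-d}\le p_{m+1}+2d\le p_1,
$$
so $\Lambda$ is short.

5. Start again from $\Lambda$. Take the $r$ parafermion modes $i$ with $p_i<p_m$ in increasing order, and apply (B) to the modes $m$ and $i$. A move from $m$ to $i$ would make $\nu_1+\dots+\nu_{i-1}$ negative. So at each step a particle moves from $i$ to $m$, and mode $m$ reaches the order $p_m+2r$ in $V$.

If $p_m+2r\ge2$, Proposition 2(ii) gives (10c). Otherwise $r=0$, and by (10b) all $p_i$ equal the same integer, 0 or 1. The value 0 is case (i). For the value 1, Proposition 2(ii) gives either (10c) or case (ii). ∎

## 3. The Fock representations

The Fock representation of order $p$ is $L(p,\dots,p)$. In this section $\ell$ is an integer.

For $p=1$ we have the oscillator of Ref. 10. Its orthonormal basis consists of vectors $|\nu\rangle$ with $0\le\nu_j\le\ell-1$ for $j\le m$ and $\nu_i\in\{0,1\}$ for $i>m$. The orders are $1-2\varepsilon_i\nu_i$, and
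$$
F_k|\nu\rangle=\sqrt{[\nu_k+1][\nu_{k+1}]}\;|\nu+u_k-u_{k+1}\rangle\quad(k<N),\qquad
F_N|\nu\rangle=\sqrt{[1/2]}\;|\nu+u_N\rangle.\tag{11}
$$
Vectors outside the range are zero. Relations (4) follow at once from Id(1). So $(1,\dots,1)$ is unitary for every integer $\ell\ge2$.

Now let $p$ be an integer with $2\le p<\ell$ and $\ell-p$ odd.

A *box* is a point $(i,j)\in\mathbf Z^2$, in row $i$ and column $j$, taken modulo the period $(\ell-p,-p)$. A *diagram* is a set of boxes which contains, with each box, those above it and to its left. Let $\lambda^0$ be the diagram whose columns $1,\dots,p$ all end in row 0.

Put $\tau_k=(0,1)$ for $k\le m$ and $\tau_k=(1,0)$ for $k>m$. Put also $\tau_k'=(1,1)-\tau_k$. A *tableau* is a sequence of diagrams $T=(\lambda^1,\dots,\lambda^N)$ with
$$
\lambda^{k-1}\subset\lambda^k\subset\lambda^{k-1}+\tau_k,\qquad k=1,\dots,N.\tag{12}
$$
Thus $\kappa_k=\lambda^k\setminus\lambda^{k-1}$ is a vertical strip of at most $\ell-p$ boxes for a paraboson. It is a horizontal strip of at most $p$ boxes for a parafermion. By (12), termwise unions and intersections of tableaux are tableaux.

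To each box assign
$$
c(i,j)=j+(\ell-1)i\pmod{2\ell}.
$$
The period changes $c$ by $\ell(\ell-p-1)$, so $c$ is well defined precisely because $\ell-p$ is odd. Modulo $\ell$ it is the content $j-i$, which labels the diagonals. A step $\tau'_k$ changes the content by $\varepsilon_k$, and a step $\tau_k$ changes it by $-\varepsilon_k$.

A strip contains no $2\times2$ block. Hence it has at most one box on each diagonal, and two of its boxes on neighbouring diagonals are adjacent.

Suppose that adding a box $s$ to $\lambda^k$ gives a tableau, denoted $T+s$. Write $y_t=c(s)-c(t)$. For $k<N$ set
$$
A_k(T,s)=\prod_{t\in\kappa_k}\frac{[y_t+\varepsilon_k]}{[y_t]}\ \prod_{t\in\kappa_{k+1}\setminus s}\frac{[y_t-\varepsilon_{k+1}]}{[y_t]}.\tag{13a}
$$
For $k=N$ let $B=(\lambda^{N-1}+\tau_N)\setminus\lambda^{N-1}$, a horizontal strip of $p$ boxes. For $t\in B$ put $\sigma_t=-1$ if $t\in\lambda^N$, and $\sigma_t=+1$ otherwise. Set
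$$
A_N(T,s)=[1/2]\prod_{t\in B\setminus s}\frac{S(y_t-\sigma_t)}{S(y_t)}.\tag{13b}
$$

Fix any total order on the boxes. Let $\zeta_m(T,s)=(-1)^z$, where $z$ is the number of boxes of $\lambda^m\setminus\lambda^0$ preceding $s$. Let $\zeta_k=1$ for $k\ne m$. On the space $W$ with the tableaux as an orthonormal basis define
$$
p_k|T\rangle=(p-2\varepsilon_k|\kappa_k|)\,|T\rangle,\qquad
F_k|T\rangle=\sum_s\zeta_k(T,s)\sqrt{A_k(T,s)}\;|T+s\rangle,\qquad e_k=F_k^\dagger.\tag{14}
$$

**Proposition 4.** *All $A_k(T,s)$ are positive, and (14) is a unitary representation of $U_q$.*

*Proof.* 1. *Positivity.* In each factor of (13), the boxes $s$ and $t$ lie in a common strip. So $\ell\nmid y_t$, and the factor is nonnegative by Id(3). If it vanishes, $t$ is adjacent to $s$ in that strip.

In (13a) this would mean $t=s+\tau'_k\in\lambda^k$ or $t=s-\tau'_{k+1}\notin\lambda^k$. In (13b) it would mean $t=s+\tau'_N\in\lambda^N$ or $t=s-\tau_N'\notin\lambda^N$. All these are impossible, since $s$ can be added to the diagram in question.

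2. *The off-diagonal part of (4).* Suppose $e_kF_j$ or $F_je_k$ connects two different tableaux. Let $T$ be their intersection. They are then $T+s$ and $T+t$, with $s$ added to $\lambda^k$ and $t$ to $\lambda^j$. Their union $T+s+t$ is also a tableau.

With $y=c(t)-c(s)$, Eqs. (13) give
$$
\frac{A_j(T+s,t)}{A_j(T,t)}=
\begin{cases}
[y+\varepsilon_k]/[y-\varepsilon_{k+1}],& j=k<N,\\
S(y+1)/S(y-1),& j=k=N,\\
[y]/[y+\varepsilon_{k+1}],& j=k+1,\\
[y-\varepsilon_k]/[y],& j=k-1,\\
1,&|j-k|>1.
\end{cases}
$$
Only the case $j=k+1=N$ needs comment. There the box $s\in B$, with $\sigma=-1$, is replaced by $s+\tau_N$, with $\sigma=+1$. Its factor changes from $S(y+1)/S(y)$ to $C(y)/C(y+1)$, and the ratio is $[y]/[y+1]$.

Exchanging $(k,s)$ with $(j,t)$ inverts each of these ratios. Therefore
$$
A_j(T+s,t)\,A_k(T+t,s)=A_j(T,t)\,A_k(T,s).
$$
So the two matrix elements have the same modulus. The signs $\zeta$ agree, except for $j=k=m$, where they are opposite. This is what (4) requires.

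3. *The diagonal part for $k<N$.* Consider
$$
\Psi(x)=\prod_{t\in\kappa_k}\frac{[x-c(t)+\varepsilon_k]}{[x-c(t)]}\ \prod_{t\in\kappa_{k+1}}\frac{[x-c(t)-\varepsilon_{k+1}]}{[x-c(t)]}.
$$
We examine its poles one diagonal at a time.

(i) Let the diagonal contain $t\in\kappa_k$ and no box of $\kappa_{k+1}$. The pole is cancelled exactly when $t+\tau'_k\in\kappa_k$ or $t+\tau_{k+1}\in\kappa_{k+1}$. Indeed, any other box of $\kappa_{k+1}$ on the diagonal of $t+\tau_{k+1}$ would force $t+(1,1)\in\kappa_{k+1}$. By (12), these are exactly the cases in which $T-t$ is not a tableau.

(ii) Let it contain $s\in\kappa_{k+1}$ and no box of $\kappa_k$. In the same way the pole is cancelled exactly when $s-\tau'_{k+1}\in\kappa_{k+1}$ or $s-\tau_k\in\kappa_k$. These are exactly the cases in which $T+s$ is not a tableau.

(iii) Let it contain $t\in\kappa_k$ and $t+(1,1)\in\kappa_{k+1}$. Then (12) forces $t+\tau_k\in\kappa_{k+1}$, hence $\tau_{k+1}=\tau_k$, and hence $t+\tau'_k\in\kappa_k$. These two boxes cancel the double pole. They also prevent both moves on this diagonal.

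So $\Psi$ has simple poles, and they correspond to the allowed moves. Id(2) gives
$$
\varepsilon_k\sum_tA_k(T-t,t)-\varepsilon_{k+1}\sum_sA_k(T,s)=\bigl[\varepsilon_k|\kappa_k|-\varepsilon_{k+1}|\kappa_{k+1}|\bigr].
$$
This is the diagonal part of (4).

4. *The diagonal part for $k=N$.* Define $A(s)$ by the right-hand side of (13b) for every $s\in B$. It does not depend on $\sigma_s$. Apply Id(2) to $\prod_{t\in B}S(x-c(t)-\sigma_t)/S(x-c(t))$. We get
$$
\sum_{s\in B}\sigma_sA(s)=\bigl[(p-2|\kappa_N|)/2\bigr].
$$
If $\sigma_s=+1$ and $s$ cannot be added to $\lambda^N$, its left neighbour lies in $B$ and has $\sigma=+1$. If $\sigma_s=-1$ and $s$ cannot be removed, its right neighbour lies in $B$ and has $\sigma=-1$. In both cases $A(s)=0$. The remaining terms give the diagonal part of (4). ∎

**Proposition 5.** *$W$ is irreducible. Hence it is the Fock representation of order $p$.*

*Proof.* Put $\Omega^k=\lambda^0+\tau_1+\dots+\tau_k$. Every tableau has $\lambda^k\subset\Omega^k$, and $\Omega^k\setminus\Omega^{k-1}$ is a segment of a single row or column. Let $\lambda^{N+1}$ denote the set of all boxes.

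Let $w$ be killed by all $F_k$. We show by induction on $k$ that every $T$ occurring in $w$ has
$$
\lambda^k=\lambda^{k+1}\cap\Omega^k.\tag{15}
$$
This is clear for $k=0$. Suppose it holds for $k-1$, and fails for $k$ and some $T$.

Choose a box $s$ of $(\lambda^{k+1}\cap\Omega^k)\setminus\lambda^k$ whose upper and left neighbours lie in $\lambda^k$. Then $s-\tau_k\in\lambda^k\cap\Omega^{k-1}=\lambda^{k-1}$, so $T+s$ is a tableau.

Its coefficient in $F_kw$ is zero. So another tableau $T+s-t$, with $t\ne s$, occurs in $w$. By (15) for $k-1$, both $s$ and $t$ lie in $\Omega^k\setminus\Omega^{k-1}$. But two boxes of one row or column cannot both be removable from $\lambda^k\cup\{s\}$. This proves (15).

Thus $w$ is a multiple of the tableau $(\Omega^1,\dots,\Omega^N)$. Every irreducible summand of $W$ contains a nonzero vector killed by all $F_k$, so there is only one summand. The tableau $(\lambda^0,\dots,\lambda^0)$ is its lowest vector. ∎

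## 4. The remaining representations

For integers $0\le p<\ell$ with $\ell-p$ odd, let $R$ be the set of partitions $\mu$ with
$$
2\mu_1\le p,\qquad 2\mu_1'\le\ell-p-1.\tag{16}
$$
Define the weight $\Lambda(\mu,p)$ by
$$
p_{N+1-i}=p-2\mu_i\quad(1\le i\le n),\qquad p_{m+1-j}=p+2\max(\mu'_j-n,0)\quad(1\le j\le m).\tag{17}
$$

Let $\Lambda$ satisfy (10), with $p_1-p_{m+1}\in2\mathbf Z$. This holds for every short weight. Then $p=p_1$ and $\ell$ are integers, $\ell-p$ is odd, and $\Lambda=\Lambda(\mu,p)$ for some $\mu\in R$.

To see this, take $n$ rows of lengths $(p-p_{N+1-i})/2$. Below them attach columns of lengths $(p_{m+1-j}-p)/2$. By (10b) the columns fit under the last row. Since $p_N=p-2\mu_1$ and $p_m+2r=p+2\mu_1'$, the inequalities (16) follow from (10a) and (10c).

We find these representations inside a Fock space with additional spectator modes.

**Proposition 6.** *$\Lambda(\mu,p)$ is unitary for every $\mu\in R$.*

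*Proof.* For $p\le1$ we have $\mu=\emptyset$, which gives the trivial representation or (11). Let $p\ge2$.

It suffices to treat a large number $M\ge\max(m,p)$ of parabosons. Indeed, restricting the lowest vector to the last $m+n$ modes preserves both unitarity and the form (17).

1. Take the space $W$ for $2M$ parabosons and $n$ parafermions. Regard it as a module over the algebra of the last $M+n$ modes. It is a sum of irreducible unitary modules.

In $W$ the paraboson orders lie in $[p,2\ell-p]$ and the parafermion orders in $[-p,p]$. So (7) holds, and each lowest weight is in case (iii) of Proposition 3. Renumber its modes from 1 to $M+n$. Proposition 3 gives $2d\le p_{M+1}+2d\le p$. Hence $d<M$, the weight is short, and
$$
p\le p_1=p_{M+1}+2d\le p.
$$
So every lowest weight is $\Lambda(\mu,p)$ for some $\mu\in R$. Let $R'\subset R$ be the set of partitions which occur.

2. For $a,b\in\mathbf Z_{\ge0}^M$ let $Z(a,b)$ be the number of tableaux with the following strip sizes: $b$ in the first $M$ modes, $a$ in the next $M$ modes, and zero in the parafermion modes.

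The part of $W$ with a fixed $b$ is a submodule. Therefore each column of the matrix $Z$ is a linear combination of $|R'|$ fixed columns, namely the weight multiplicities of the modules $L(\Lambda(\mu,p))$, $\mu\in R'$. Hence $\operatorname{rank}Z\le|R'|$.

3. We use the quantum Pieri and Giambelli formulas of Bertram,$^{13}$ in the cylindric form given by Postnikov.$^{14}$ They state the following. The ring of symmetric functions acts on the span of the diagrams containing $\lambda^0$, with the elementary function $\mathsf e_k$ adding a vertical strip of $k$ boxes in all possible ways. If a partition $\xi$ has at most $\ell-p$ rows and $p$ columns, then the Schur function $s_\xi$ sends $\lambda^0$ to the single diagram $\lambda^0\cup\xi$.

Let $\varphi(f)$ be the sum of the coefficients of $f\cdot\lambda^0$. Then $Z(a,b)=\varphi(\mathsf e_a\mathsf e_b)$, where $\mathsf e_a=\mathsf e_{a_1}\cdots\mathsf e_{a_M}$. By the dual Jacobi–Trudi formula, each $s_\mu$ with $\mu\in R$ is a linear combination of the $\mathsf e_a$. Hence $\operatorname{rank}Z$ is at least the rank of the matrix $\varphi(s_\mu s_\pi)$, $\mu,\pi\in R$.

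4. By (16), every $s_\xi$ occurring in $s_\mu s_\pi$ has at most $\ell-p$ rows and $p$ columns. So $\varphi(s_\mu s_\pi)=\sum_\xi c^\xi_{\mu\pi}$, a sum of Littlewood–Richardson coefficients.

The series $\Phi=\sum_\xi s_\xi$ equals $\prod_i(1-x_i)^{-1}\prod_{i<j}(1-x_ix_j)^{-1}$. By the Cauchy identity,$^{20}$
$$
\Phi(x,y)=\Phi(x)\,\Phi(y)\sum_\rho s_\rho(x)s_\rho(y).
$$
Comparing coefficients gives
$$
\sum_\xi c^\xi_{\mu\pi}=\sum_\rho P_{\mu\rho}P_{\pi\rho},\qquad P_{\mu\rho}=\sum_\xi c^\mu_{\rho\xi}.
$$
The matrix $P$ is unitriangular with respect to inclusion, and $R$ is closed under taking subdiagrams. So the matrix $\varphi(s_\mu s_\pi)$ has determinant 1. It follows that $|R'|\ge|R|$, that is, $R'=R$. ∎

The long weights remain. For them $\ell$ need not be an integer, and we shall vary it. Introduce the shifted coordinates
$$
x_j=\tfrac12p_j+n-\tfrac12-(m-j)\quad(j\le m),\qquad x_i=\tfrac12p_i+N-i+\tfrac12\quad(i>m),
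$$
and put $z_i=\varepsilon_iq^{2x_i}$ and $q_i=\varepsilon_iq^{\varepsilon_i}$. Adding a particle to mode $i$ multiplies $z_i$ by $q_i^{-2}$.

Call $\Lambda$ *typical* if $z_jz_i^{\pm1}\ne-1$ whenever $j\le m<i$. Call $\Lambda$ and $\Lambda+\eta$ *linked* if they have the same multiset $\{z_j^{\pm1}:j\le m\}$ and the same multiset $\{z_i^{\pm1}:i>m\}$. Linking preserves typicality.

By (10), a long weight satisfies
$$
0<x_N<\dots<x_{m+1}<x_1<\dots<x_m<\ell/2.\tag{18}
$$
So it is typical, and it is determined among the long weights by its two multisets. The other weights of Proposition 3 are not typical. For a short weight $x_{m-d}=x_{m+1}$, and in cases (i) and (ii) we have $x_m-x_{m+1}\in\ell\mathbf Z$.

The positive roots are $\gamma=u_i$, with $q_\gamma=q_i$, and $\gamma=u_i\pm u_j$ ($i<j$), with $q_\gamma=q_iq_j$. A root is *isotropic* if it involves one mode of each kind. Characters are taken as power series in $e^\eta$, relative to the lowest weight. Put
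$$
D=\prod_{\gamma\ \text{non-isotropic}}(1-e^\gamma)\Big/\prod_{\gamma\ \text{isotropic}}(1+e^\gamma).
$$

**Proposition 7.** *Let $\ell>3$ and let $\Lambda$ be typical. If $e^\eta$ occurs in $D\operatorname{ch}L(\Lambda)$, then $\Lambda+\eta$ is linked to $\Lambda$.*

*Proof.* We use the determinant formula of Heckenberger and Yamane$^{21}$ for the Nichols algebra on the generators $F_k$. Its positive roots are those listed above.$^{22}$

Let $b_\gamma\le\infty$ be the multiplicative order of $q_\gamma$, and read $e^{\infty\gamma}$ as 0. The Verma module $M(\Lambda)$ over the Nichols algebra has irreducible quotient $L(\Lambda)$ and character
$$
\chi=\prod_\gamma\frac{1-e^{b_\gamma\gamma}}{1-e^\gamma}.
$$
Up to an invertible factor, the Shapovalov determinant at $\eta$ is
$$
\prod_\gamma\ \prod_{1\le t<b_\gamma}\bigl(z^\gamma-q_\gamma^t\bigr)^{P(\eta,\gamma,t)},
\qquad\text{where}\quad
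\sum_\eta P(\eta,\gamma,t)\,e^\eta=\chi\,\frac{e^{t\gamma}-e^{b_\gamma\gamma}}{1-e^{b_\gamma\gamma}}.\tag{19}
$$
Here $z^\gamma$ means $z_i$ or $z_iz_j^{\pm1}$.

For typical $\Lambda$ no isotropic factor vanishes. Suppose $z^\gamma=q_\gamma^t$ for a non-isotropic $\gamma$. Then the shift by $t\gamma$ sends $z_i$ to $z_i^{-1}$, or $(z_i,z_j)$ to $(z_j^{\mp1},z_i^{\mp1})$. The shift by $b_\gamma\gamma$ does not change the $z_i$.

Deform $\Lambda$ in a generic direction, keeping $q$ fixed. By (19), the sum of the characters of the terms of the Jantzen filtration$^{17}$ is a formal integral combination of characters of modules $M(\Lambda+\eta)$, with $\eta\ne0$ and $\Lambda+\eta$ linked to $\Lambda$. By induction on the height, every composition factor of $M(\Lambda)$ has a lowest weight linked to $\Lambda$.

Inverting a unitriangular matrix, we see that $\operatorname{ch}L(\Lambda)$ is a combination of terms $e^\eta\chi$ with $\Lambda+\eta$ linked to $\Lambda$. Finally, $D\chi$ is the product of the factors $1-e^{b_\gamma\gamma}$ over the non-isotropic roots, and these shifts preserve linking. ∎

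**Proposition 8.** *Every long weight satisfying (10) is unitary.*

*Proof.* Keep fixed the integers $c_j=\ell-p_j$ ($j\le m$) and $c_i=p_i$ ($i>m$), and let $\ell$ vary. This gives weights $\Lambda_\ell$. They are long and satisfy (10) for all
$$
\ell>\ell_0=c_1+c_{m+1}+2(m-1).
$$
The number $\ell_0$ is an integer, and $\ell_0\ge3$. For $\ell=\ell_0+2,\ell_0+4,\dots$ we have $p_1-p_{m+1}\in2\mathbf Z$. At these values $\Lambda_\ell$ is unitary, by Proposition 6.

1. Fix $\eta$, and consider the Gram matrix of the monomials in the $F_k$ of that weight. By (4) its entries are polynomials in expressions $\sin(a\theta)/\sin\theta$ and $\cos(a\theta)/\sin\theta$, where $\theta=\pi/\ell$ and the $a$ are constants. They are real analytic for $\ell>1$ and meromorphic at $\theta=0$.

So the rank has its generic value outside a discrete set, which is bounded above. For all large $\ell$ the signature is constant, and hence the matrix is positive semidefinite.

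2. We show that the set $\Sigma$ of those $\eta$ with nonzero generic rank is finite. Let $\eta\in\Sigma$, and take a large $\ell\in\ell_0+2\mathbf Z$. Then $\eta$ occurs in the unitary module $L(\Lambda_\ell)$. For each $i$ it occurs in some $a_i^+$-string.

By (6), the value of $\nu_i$ at the start of that string is bounded independently of $\ell$. The starting order is therefore $\ell+O(1)$ for a paraboson and $O(1)$ for a parafermion. By Proposition 2 the string is symmetric under $\nu_i\mapsto c_i-\nu_i$.

So $\Sigma$ is invariant under these reflections. Applying the first $k$ of them and using (6), we get
$$
0\le\nu_1+\dots+\nu_k\le c_1+\dots+c_k.
$$
Hence $\Sigma$ is finite.

3. It remains to show that the rank never drops on $(\ell_0,\infty)$, since the signature is then constant there. Suppose it does drop. By steps 1 and 2 there is a largest such point $\ell_1$, and $\Lambda_\ell$ is unitary for $\ell>\ell_1$.

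Form the module $\mathcal L=L(\Lambda_\ell)$ over the ring of real analytic germs at $\ell_1$. It is free of finite rank and has the generic character $\operatorname{ch}_{\rm gen}$. Its Jantzen filtration consists of the submodules
$$
\mathcal L^k=\{w:\ (w,\mathcal L)\subset(\ell-\ell_1)^k\}.
$$
On the $k$-th layer of $\mathcal L/(\ell-\ell_1)\mathcal L$, the limit of $(\ell-\ell_1)^{-k}(\ ,\ )$ is a nondegenerate contravariant form. It is positive definite, because the limit can be taken from the right.

The layer with $k=0$ is $L(\Lambda_{\ell_1})$. Choose $\eta\ne0$ of least height in the other layers. A vector of this weight in such a layer is killed by all $e_k$. Hence $\Lambda'=\Lambda_{\ell_1}+\eta$ is unitary. It satisfies (7), by continuity from the right.

4. By the choice of $\eta$, the monomial $e^\eta$ occurs in $D\bigl(\operatorname{ch}_{\rm gen}-\operatorname{ch}L(\Lambda_{\ell_1})\bigr)$.

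If it occurs in $D\operatorname{ch}L(\Lambda_{\ell_1})$, then $\Lambda'$ is linked to $\Lambda_{\ell_1}$ by Proposition 7. If it occurs in $D\operatorname{ch}_{\rm gen}$, then $\Lambda_\ell+\eta$ is linked to $\Lambda_\ell$ for all $\ell>\ell_1$. By continuity this holds for $\ell=\ell_1$ too.

In either case $\Lambda'$ is typical and unitary, so it is long by Proposition 3. Two linked long weights coincide, by (18). Thus $\eta=0$, a contradiction. ∎

## 5. The unitary dual

Propositions 1 and 3 show that every irreducible unitary representation appears in the list below. Eq. (11) and Propositions 6 and 8 show that every member of the list exists. We have proved the following.

**Theorem.** *Let $m,n\ge1$ and $q=e^{\pm i\pi/\ell}$ with real $\ell>1$. Up to equivalence, the irreducible unitary representations of $U_q[osp(2n+1/2m)]$ are:*

*(i) the $2^{m+n}$ one-dimensional representations $a_i^\pm=0$, $L_i=\pm1$;*

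*(ii) the oscillator $L(1,\dots,1)$, if $\ell$ is an odd integer;*

*(iii) the modules $L(p_1,\dots,p_N)$ with lowest weight satisfying (10a), (10b) and (10c).*

*They are finite in number and finite-dimensional. The only repetition in the list is the trivial representation, which for odd integer $\ell$ appears in both (i) and (iii).*

*In particular, a Fock representation with nonzero creation operators is unitary if and only if $\ell$ is an integer and its order, taken modulo $4\ell$, is an integer $p$ with $1\le p<\ell$, such that $p=1$ or $\ell-p$ is odd. It is then given by (11) or by (13) and (14).*

Short weights occur only for integer $\ell$. By (10b) and (10c), long weights exist exactly when $\ell>2N-1$. A deformed parafield with arbitrarily many modes therefore requires $q=e^{\pm i\pi/\ell}$ with integer $\ell$.

For such $q$, let $2\le p<\ell$ with $\ell-p$ odd. When $m$ and $n$ are large, the representations with $p_1=p$ correspond bijectively to the partitions (16). There are
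$$
\binom{\lfloor p/2\rfloor+(\ell-p-1)/2}{\lfloor p/2\rfloor}
$$
of them, and all occur in the Fock space of order $p$ once spectator modes are added.
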